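\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}

\title{Uncertainty Quantification for Markov Processes\\
via a Monotone Entropy Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birrell and Rey-Bellet bounded the bias of a time average, sampled from an
arbitrary perturbation of a Markov process, by means of path-space relative
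entropy and functional inequalities for the unperturbed generator. We give a
short proof of their bounds, with the same hypotheses and constants. It rests on
one observation: the path-space relative entropy up to time $t$, minus half the
relative entropy of the time-$t$ marginal, is nondecreasing, and its derivative
dominates the Dirichlet form of the square root of the marginal density.
Poincar\'e, $\log$-Sobolev and Liapunov conditions can then be applied directly
to that square root. The argument needs no Feynman-Kac semigroup and no
perturbation theory, and its first step already covers discrete time.

\medskip\noindent
\textbf{Keywords} uncertainty quantification $\cdot$ Markov process $\cdot$
relative entropy $\cdot$ Dirichlet form $\cdot$ Bernstein inequality

\noindent
\textbf{Mathematics Subject Classification} 60J25 $\cdot$ 47D07 $\cdot$ 94A17
\end{abstract}

\section{Introduction}

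A bound on the relative entropy between two stochastic models can be converted
into error bars for the expectations they predict. This idea underlies an
approach to uncertainty quantification (UQ) that stays informative in high
dimension and over long times \cite{CD,DKPP}. We are concerned here with its
application to time averages.

The base model, $P$, is the law of a Markov process $X_t$ started in an invariant
distribution $\mu^*$. The alternative model, $\wP$, is any other law for the same
paths; it may have memory and need not be stationary. Let $P_T$ and $\wP_T$ be
their restrictions to the time interval $[0,T]$, and let $R$ denote relative
entropy. Given an observable $f$, the task is:
\begin{align}\label{eq:goal}
\textbf{Control }\;
B_T(f)\equiv\wE\left[\frac1T\int_0^Tf(X_t)\,dt\right]-\mu^*[f]
\;\textbf{ in terms of }\;
\eta\equiv\frac1T R(\wP_T\|P_T).
\end{align}

Birrell and Rey-Bellet \cite{BR} solved this problem by passing through
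exponential moments. The Gibbs variational principle reduces it to the cumulant
generating function of $\int_0^Tf(X_t)dt$. That function is bounded by the norm
of a Feynman-Kac semigroup, whose generator is identified and then estimated with
the Lumer-Phillips theorem, following Wu \cite{Wu}. The resulting variational
problem is handled by a perturbation lemma or by results of
\cite{Lezaud,CG,GLWY,GGW}, and an optimization over the exponential parameter
gives the final bound. Unbounded observables require an approximation argument,
and discrete time requires an auxiliary jump process.

The Feynman-Kac route remains the standard one; see, for instance, \cite{B26}.
Other proofs of Bernstein-type exponential moment bounds have been given by Huang
and Li \cite{HL} and, through resolvent estimates, by Zhu \cite{Zhu}. They work
under weaker spectral assumptions, but do not yield the constants of \cite{BR}.
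In this paper we avoid exponential moments on path space altogether and work with
the marginals of $\wP$.

\subsection{Summary of Results}

Let $A$ be the generator of the base semigroup $\cP_t$ on $L^2(\mu^*)$, and write
$\cE(u)=-\langle Au,u\rangle$ and $\widehat f=f-\mu^*[f]$. The main result of
\cite{BR} is the following bound for bounded $f$ (Corollary \ref{cor:master}):
\begin{align}
&\pm B_T(f)\leq\inf_{c>0}\frac{\kappa(\pm c\widehat f\,)+\eta}{c},
\label{eq:master}\\
&\kappa(V)\equiv\sup\left\{\int Vu^2d\mu^*-\cE(u):u\in D(A),\ \|u\|=1\right\},
\label{eq:kappa}
\end{align}
together with its explicit forms. These are the Bernstein-type bounds
\begin{align}\label{eq:Bernstein}
\pm B_T(f)\leq\sqrt{2\sigma^2\eta}+M^\pm\eta
\end{align}
under a Poincar\'e inequality (Theorems \ref{thm:Poincare}--\ref{thm:Liapunov}),
a bound under a $\log$-Sobolev inequality (Theorem \ref{thm:LSI}), and their
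discrete-time versions (Theorem \ref{thm:discrete}). We prove all of them.

Let $\nu_t=g_t^2\mu^*$ be the law of $X_t$ under $\wP$. The proof studies the
function
\begin{align}\label{eq:Phi}
\Phi(t)\equiv R(\wP_t\|P_t)-\tfrac12R(\nu_t\|\mu^*)
\end{align}
and has three steps:
\begin{enumerate}
\item The Markov property and $\log x\geq1-1/x$ give
$\Phi(t)-\Phi(s)\geq1-\langle g_s,\cP_{t-s}g_t\rangle$. In particular $\Phi$ is
nondecreasing, and $\Phi'$ has time average at most $\eta$.
\item Letting $s\uparrow t$ gives $\cE(g_t)\leq\Phi'(t)$ for almost every $t$, in
a limiting sense that does not require $g_t\in D(A)$.
\item Each UQ bound is the time average of an inequality for
$\wE[f(X_t)]=\int fg_t^2d\mu^*$. For example, \req{eq:master} comes from taking
$u=g_t$ in \req{eq:kappa}.
\end{enumerate}
Steps 1 and 2 take a few lines each. Apart from standard properties of relative
entropy and of $\cP_t$, they use only the mean value theorem and Lebesgue's
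theorem on monotone functions. They replace the path-space variational principle,
the construction of the Feynman-Kac semigroup and the estimate of its norm. Step 3
produces \req{eq:Bernstein} directly, with no parameter to optimize, and treats
bounded and unbounded observables alike.

A diffusion shows where the factor $\frac12$ comes from. Take
$A=\Delta-\nabla W\cdot\nabla$ and let $\wP$ have an additional drift $\gamma$.
Formally, Girsanov's theorem and the Fokker-Planck equation give
\begin{align}
\Phi'(t)=\int|\nabla g_t|^2d\mu^*
+\frac14\int\left|\gamma-\nabla\log g_t^2\right|^2d\nu_t,
\end{align}
and Step 2 amounts to dropping the last term. This computation is only
motivation and is not used below.

Inequalities of the kind in Step 2 have a history. When the dynamics are
unperturbed, it is the entropy production estimate familiar from hydrodynamic
limits \cite{GPV}. For diffusions, the control of Fisher information by
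path-space entropy goes back to F\"ollmer \cite{Follmer}; see also \cite{CCGL}.
Closest to ours are the FIR inequalities, proved for diffusions in \cite{DLPS}
and for jump processes with bounded rates on countable spaces in \cite{HPST}. The
case $\lambda=\frac12$ of \cite[Theorem 1.5]{HPST} is an integrated form of
Step 2, with a large deviation rate functional in place of the path-space
entropy. Step 3 follows the transportation-information viewpoint of \cite{GLWY},
and the estimate of $\int fg^2d\mu^*$ that leads to \req{eq:Bernstein} is due to
Gao, Guillin and Wu \cite{GGW}. Our contribution is the two-time argument of
Steps 1 and 2, which needs neither reversibility nor any regularity of the
marginals, and its use in place of Wu's estimate.

Steps 1, 2 and 3 are carried out in Sections \ref{sec:monotone},
\ref{sec:energy} and \ref{sec:functional}. Section \ref{sec:discrete} treats
discrete time. The appendices prove a known consequence of the Liapunov condition
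and account for the $F$-Sobolev case. For estimates of $\eta$ in specific models
we refer to \cite{BR}.

\section{Relative Entropy for Markov Processes}\label{sec:monotone}

\subsection{The Base and Alternative Models}

The following is in force until Section \ref{sec:discrete}.

\begin{assumption}\label{assump}
$(\Omega,\cF,\cF_t,X_t,P^x)$ is a time-homogeneous c\`adl\`ag Markov family on a
Polish space $\cX$, with invariant probability measure $\mu^*$, and
$P=\int P^x\mu^*(dx)$. The alternative model $\wP$ is an arbitrary probability
measure on $(\Omega,\cF)$. We write $P_t$, $\wP_t$ for the restrictions to
$\cF_t$ and $E$, $\wE$ for the expectations. A time $T>0$ is fixed, and
$\eta=R(\wP_T\|P_T)/T$ is finite.
\end{assumption}

Here $R(Q\|P)=E_Q[\log(dQ/dP)]$ if $Q\ll P$, and $R(Q\|P)=\infty$ otherwise. When
$\eta=\infty$ there is nothing to prove.

All functions are real-valued, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer
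to $L^2(\mu^*)$. The operators $\cP_tu(x)=E^x[u(X_t)]$ form a contraction
semigroup on $L^2(\mu^*)$. It is strongly continuous, because
$\|\cP_tu-u\|^2\leq E[|u(X_t)-u(X_0)|^2]\to0$ as $t\downarrow0$ for bounded
continuous $u$. The domain $D(A)$ of its generator is therefore dense and
invariant under $\cP_t$ (see \cite[Chapter II]{EN}), and
\begin{align}\label{eq:dissipation}
\frac{d}{dr}\|\cP_rv\|^2=-2\cE(\cP_rv),\qquad v\in D(A).
\end{align}
In particular $\cE\geq0$. Since $A1=0$ and $\mu^*[Au]=0$, we also have
$\cE(\widehat u)=\cE(u)$.

\subsection{A Monotone Entropy Functional}

For $0\leq t\leq T$, let $\nu_t$ be the law of $X_t$ under $\wP$, and set
$R_t=R(\wP_t\|P_t)$ and $H_t=R(\nu_t\|\mu^*)$. Relative entropy decreases under
restriction to a smaller $\sigma$-algebra, so
\begin{align}
0\leq H_t\leq R_t\leq R_T<\infty.
\end{align}
Hence $\Phi(t)=R_t-\frac12H_t$ is finite, and $\nu_t=g_t^2\mu^*$ for some
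$g_t\geq0$ with $\|g_t\|=1$.

\begin{lemma}\label{lem:two_time}
For $0\leq s\leq t\leq T$,
\begin{align}\label{eq:two_time}
\Phi(t)-\Phi(s)\geq1-\langle g_s,\cP_{t-s}g_t\rangle
\geq\tfrac12\left(1-\|\cP_{t-s}g_t\|^2\right)\geq0.
\end{align}
\end{lemma}

\begin{proof}
Let $Z_t=d\wP_t/dP_t$. Put $Y_t=Z_t/g_t(X_t)$ where $g_t(X_t)>0$, and $Y_t=0$
elsewhere. Then $Y_t>0$ $\wP$-a.s.\ and $\Phi(t)=\wE[\log Y_t]$. Moreover, for
measurable $\psi\geq0$,
\[
E[Y_s\psi(X_s)]=\int_{\{g_s>0\}}\frac{\psi}{g_s}\,d\nu_s=\langle g_s,\psi\rangle.
\]
Changing measure from $\wP$ to $P$ and using the Markov property of $P$, we get
\[
\wE\left[\frac{Y_s}{Y_t}\right]
=E\left[\frac{Z_tY_s}{Y_t}1_{Y_t>0}\right]
\leq E[Y_s\,g_t(X_t)]
=E[Y_s\,(\cP_{t-s}g_t)(X_s)]
=\langle g_s,\cP_{t-s}g_t\rangle.
\]
The first inequality in \req{eq:two_time} follows because
$\log(Y_t/Y_s)\geq1-Y_s/Y_t$. The second is
$2\langle g_s,w\rangle\leq1+\|w\|^2$, and the third holds because $\cP_{t-s}$ is
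a contraction.
\end{proof}

\section{Bounding the Dirichlet Form}\label{sec:energy}

The next result is the precise meaning of $\cE(g_t)\leq\Phi'(t)$.

\begin{theorem}\label{thm:energy}
Under Assumption \ref{assump}, $\Phi$ is differentiable almost everywhere,
$\Phi'\geq0$, and
\begin{align}\label{eq:budget}
\int_0^T\Phi'(t)\,dt\leq R_T-\tfrac12(H_0+H_T)\leq T\eta.
\end{align}
For each $t\in(0,T)$ at which $\Phi'(t)$ exists, there are $u_n\in D(A)$ with
$\|u_n\|=1$ such that
\begin{align}\label{eq:approx}
u_n\to g_t\ \text{ in $L^2(\mu^*)$ and $\mu^*$-a.e.},\qquad
\limsup_{n\to\infty}\cE(u_n)\leq\Phi'(t).
\end{align}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:two_time}, $\Phi$ is nondecreasing. By Lebesgue's theorem it is
differentiable almost everywhere, with $\int_0^T\Phi'dt\leq\Phi(T)-\Phi(0)$.
Since $\Phi(0)\geq\frac12H_0$, this gives \req{eq:budget}.

Fix $t$. For $0<h<t$, choose a unit vector $v\in D(A)$ with $\|v-g_t\|\leq h^2$.
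By \req{eq:dissipation} and the mean value theorem, there is an $r\in(0,h)$ for
which
\[
\cE(\cP_rv)=\frac{1-\|\cP_hv\|^2}{2h}
\leq\frac{1-\|\cP_hg_t\|^2}{2h}+h
\leq\frac{\Phi(t)-\Phi(t-h)}{h}+h,
\]
the last step being Lemma \ref{lem:two_time}. As $h\downarrow0$, the right-hand
side tends to $\Phi'(t)$, and
$\|\cP_rv-g_t\|\leq h^2+\|\cP_rg_t-g_t\|\to0$. Normalize the functions $\cP_rv$
and extract a sequence that converges a.e.
\end{proof}

The general UQ bound follows at once.

\begin{corollary}\label{cor:master}
Under Assumption \ref{assump}, every bounded measurable $V$ satisfies
\begin{align}\label{eq:master_V}
\wE\left[\int_0^TV(X_t)\,dt\right]\leq T\kappa(V)+R_T-\tfrac12(H_0+H_T).
\end{align}
In particular, \req{eq:master} holds for every bounded measurable $f$.
\end{corollary}

\begin{proof}
By definition, $\int Vu_n^2d\mu^*\leq\kappa(V)+\cE(u_n)$. Letting $n\to\infty$
gives $\nu_t[V]\leq\kappa(V)+\Phi'(t)$ for almost every $t$. Integrate and use
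\req{eq:budget}. For \req{eq:master}, take $V=\pm c\widehat f$ and divide by $cT$.
\end{proof}

\begin{remark}
In \cite{BR}, \req{eq:master} is obtained by chaining two inequalities. We need
neither, but both are easily recovered. The first,
$\wE[G]\leq\log E[e^G]+R_T$ for bounded $\cF_T$-measurable $G$, is Jensen's
inequality applied to $\wE[\log(e^G/Z_T)]$. The second is Wu's bound \cite{Wu} on
the Feynman-Kac semigroup $\cP_T^V$. To obtain it, let $\psi_0,\psi_T$ be bounded
with positive infimum, and apply \req{eq:master_V} to
\[
d\wP=N^{-1}\psi_0(X_0)\,\psi_T(X_T)\,e^{\int_0^TV(X_t)dt}\,dP,
\qquad N=\langle\psi_0,\cP_T^V\psi_T\rangle.
\]
Computing $R_T$ from this density and using Jensen's inequality, we find
\[
\log N\leq T\kappa(V)+\sum_{t\in\{0,T\}}\left(\nu_t[\log\psi_t]-\tfrac12H_t\right)
\leq T\kappa(V)+\log\|\psi_0\|+\log\|\psi_T\|.
\]
Since $\cP_T^V$ preserves positivity, it follows that
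$\|\cP_T^V\|\leq e^{T\kappa(V)}$. The choice $\psi_0=\psi_T=1$ gives the bound of
\cite{BR} on the cumulant generating function.
\end{remark}

\section{Explicit Bounds From Functional Inequalities}\label{sec:functional}

We now apply functional inequalities to the $u_n$ of Theorem \ref{thm:energy} and
pass to the limit. Replacing $f$ by $\pm\widehat f$, it suffices in each proof to
treat the upper sign and to assume $\mu^*[f]=0$. For unbounded $f$ we also check
that $\int_0^T\nu_t[f^+]dt<\infty$. Then $B_T(f)=\frac1T\int_0^T\nu_t[f]dt$ is
well defined in $[-\infty,\infty)$.

\subsection{Poincar\'e Inequality}

The generator satisfies a Poincar\'e inequality with constant $\alpha>0$ if
\begin{align}\label{eq:Poincare}
\|\widehat u\|^2\leq\alpha\,\cE(u)\quad\text{for all }u\in D(A).
\end{align}
All three Bernstein-type bounds are instances of the next lemma. The
decomposition in its proof is taken from \cite[Section 2.1]{GGW}.

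\begin{lemma}\label{lem:Bernstein}
Let $f\in L^2(\mu^*)$ with $\mu^*[f]=0$, and let $\sigma^2,M\in[0,\infty)$ be such
that
\begin{align}\label{eq:two_conditions}
2\langle f,u\rangle^2\leq\sigma^2\cE(u),\qquad
\int f^+\widehat u^{\,2}d\mu^*\leq M\cE(u)\qquad\text{for all }u\in D(A).
\end{align}
Then $B_T(f)\leq\sqrt{2\sigma^2\eta}+M\eta$.
\end{lemma}

\begin{proof}
By \req{eq:approx} and Fatou's lemma, for almost every $t$ both inequalities in
\req{eq:two_conditions} hold with $g_t$ in place of $u$ and $\Phi'(t)$ in place of
$\cE(u)$. Write $g_t=m+\widehat g_t$, where $m=\mu^*[g_t]\in[0,1]$. Then
$\nu_t[f^+]\leq2\mu^*[f^+]+2M\Phi'(t)$, which is integrable in $t$, and
\[
\nu_t[f]=2m\langle f,g_t\rangle+\int f\,\widehat g_t^{\,2}d\mu^*
\leq\sqrt{2\sigma^2\Phi'(t)}+M\Phi'(t).
\]
Average over $[0,T]$, using concavity of the square root and \req{eq:budget}.
\end{proof}

\begin{theorem}\label{thm:Poincare}
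Suppose Assumption \ref{assump} and \req{eq:Poincare} hold. Then every bounded
measurable $f$ satisfies \req{eq:Bernstein} with
\begin{align}
\sigma^2=2\alpha\Var_{\mu^*}[f],\qquad M^\pm=\alpha\|\widehat f^{\,\pm}\|_\infty.
\end{align}
\end{theorem}

\begin{proof}
For centered $f$ we have
$\langle f,u\rangle^2=\langle f,\widehat u\rangle^2\leq\alpha\|f\|^2\cE(u)$ and
$\int f^+\widehat u^{\,2}d\mu^*\leq\alpha\|f^+\|_\infty\cE(u)$. Apply Lemma
\ref{lem:Bernstein}.
\end{proof}

\subsection{Reversible Processes and Liapunov Functions}

By \req{eq:dissipation}, the Poincar\'e inequality implies
$\|\cP_t\widehat f\|\leq e^{-t/\alpha}\|\widehat f\|$. Hence, for
$f\in L^2(\mu^*)$, the function $w=\int_0^\infty\cP_t\widehat f\,dt$ lies in
$D(A)$ and solves $-Aw=\widehat f$. The asymptotic variance of $f$ is
\begin{align}
\sigma^2(f)\equiv2\int_0^\infty\langle\cP_t\widehat f,\widehat f\,\rangle\,dt=2\cE(w).
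\end{align}

\begin{theorem}\label{thm:reversible}
If $A$ is self-adjoint, Theorem \ref{thm:Poincare} holds with
$\sigma^2=\sigma^2(f)$.
\end{theorem}

\begin{proof}
The form $\langle-A\,\cdot,\cdot\rangle$ is symmetric and nonnegative. By the
Cauchy-Schwarz inequality,
\begin{align}\label{eq:CS}
2\langle\widehat f,u\rangle^2=2\langle-Aw,u\rangle^2\leq2\cE(w)\cE(u)=\sigma^2(f)\cE(u)
\end{align}
for all $f\in L^2(\mu^*)$ and $u\in D(A)$. This is the first condition in
\req{eq:two_conditions}, and the second is unchanged.
\end{proof}

A Liapunov function improves the second condition instead.

\begin{definition}\label{def:Liapunov}
Let $\phi:\cX\to(0,\infty)$ be measurable and $b>0$. A measurable
$U:\cX\to[1,\infty)$ is a Liapunov function for $(\phi,b)$ if there is a
measurable function, denoted $AU$, with the following properties:
$\int_0^t|AU|(X_r)dr<\infty$ $P$-a.s.; the process
$U(X_t)-U(X_0)-\int_0^tAU(X_r)dr$ has a version that is a local $P$-martingale;
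and $-AU/U\geq\phi-b$ $\mu^*$-a.e.
\end{definition}

\begin{theorem}\label{thm:Liapunov}
Suppose Assumption \ref{assump} and \req{eq:Poincare} hold, $A$ is self-adjoint,
and there is a Liapunov function for $(\phi,b)$. Then every $f\in L^2(\mu^*)$
satisfies \req{eq:Bernstein} with
\begin{align}
\sigma^2=\sigma^2(f),\qquad M^\pm=(1+\alpha b)\|\widehat f^{\,\pm}/\phi\|_\infty,
\end{align}
for each sign such that $M^\pm<\infty$.
\end{theorem}

\begin{proof}
The first condition in \req{eq:two_conditions} is \req{eq:CS}. The second follows
from Lemma \ref{lem:Liapunov} in Appendix \ref{app:Liapunov}, which gives
$\int\phi\,\widehat u^{\,2}d\mu^*\leq\cE(u)+b\|\widehat u\|^2\leq(1+\alpha b)\cE(u)$.
\end{proof}

\subsection{$\log$-Sobolev Inequality}

The generator satisfies a $\log$-Sobolev inequality with constant $\beta>0$ if
\begin{align}\label{eq:LSI}
\int u^2\log(u^2)\,d\mu^*\leq\beta\,\cE(u)\quad\text{for all }u\in D(A)
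\text{ with }\|u\|=1.
\end{align}

\begin{theorem}\label{thm:LSI}
Suppose Assumption \ref{assump} and \req{eq:LSI} hold, and let
$f\in L^1(\mu^*)$. For each sign such that the right-hand side is finite,
\begin{align}\label{eq:LSI_UQ}
\pm B_T(f)\leq\inf_{c>0}\left\{\frac1{c\beta}
\log\mu^*\big[e^{\pm c\beta\widehat f}\,\big]+\frac\eta c\right\}.
\end{align}
\end{theorem}

\begin{proof}
Since $x\log x$ is bounded below, Fatou's lemma and \req{eq:approx} give
$H_t\leq\beta\Phi'(t)$ for almost every $t$. Fix $c>0$ with
$K\equiv\mu^*[e^{c\beta f}]<\infty$. We integrate Young's inequality
$xy\leq x\log x-x+e^y$ against $\mu^*$, with $x=g_t^2$. The choice $y=c\beta f^+$
shows that $c\beta\,\nu_t[f^+]\leq R_T+K$. The choice $y=c\beta f-\log K$ gives
\[
c\beta\,\nu_t[f]\leq\log K+H_t\leq\log K+\beta\Phi'(t).
\]
Average over $[0,T]$ and use \req{eq:budget}.
\end{proof}

\begin{remark}
Suppose $f$ is nonconstant and $\mu^*[e^{\delta|f|}]<\infty$ for some $\delta>0$.
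The first term in the braces is then $\frac12c\beta\Var_{\mu^*}[f]+O(c^2)$. Taking
$c^2=2\eta/(\beta\Var_{\mu^*}[f])$ shows that \req{eq:LSI_UQ} is at most
$\sqrt{2\beta\Var_{\mu^*}[f]\eta}+O(\eta)$ as $\eta\to0$. The $F$-Sobolev bound of
\cite{BR} is also contained in Theorem \ref{thm:LSI}; see Appendix \ref{app:F}.
\end{remark}

\section{UQ Bounds for Discrete-Time Markov Processes}\label{sec:discrete}

Lemma \ref{lem:two_time} involves only two times, so it applies to a Markov chain
as it stands. Let $p$ and $\widetilde p$ be transition kernels on $\cX$ with
invariant probability measures $\mu^*$ and $\widetilde\mu^*$. Let $\cP$ be the
operator of $p$. As in \cite{BR}, put $A=\cP-I$ on $D(A)=L^2(\mu^*)$, and define
$\cE$, $\kappa$ and $\sigma^2(f)$ from $A$ and $e^{tA}$. The Liapunov condition
now reads $(U-\cP U)/U\geq\phi-b$.

\begin{theorem}\label{thm:discrete}
Suppose that $R(\widetilde\mu^*\|\mu^*)<\infty$ and that
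\begin{align}
\eta\equiv\int R(\widetilde p(x,\cdot)\|p(x,\cdot))\,\widetilde\mu^*(dx)<\infty.
\end{align}
Then $g=(d\widetilde\mu^*/d\mu^*)^{1/2}$ satisfies $\cE(g)\leq\eta$. Consequently,
\req{eq:master} and Theorems \ref{thm:Poincare}--\ref{thm:LSI} hold, under the
same conditions on $A$ and $f$, with $\widetilde\mu^*[f]-\mu^*[f]$ in place of
$B_T(f)$.
\end{theorem}

\begin{proof}
Let $(X_0,X_1)$ have law $P=\mu^*(dx)p(x,dy)$ or
$\wP=\widetilde\mu^*(dx)\widetilde p(x,dy)$, with the natural filtration. Then
$g_0=g_1=g$ and $H_0=H_1$, while $R_1-R_0=\eta$ by the chain rule for relative
entropy \cite[Theorem C.3.1]{DE}. The proof of Lemma \ref{lem:two_time}, with
$s=0$ and $t=1$, gives
\[
\eta=\Phi(1)-\Phi(0)\geq1-\langle g,\cP g\rangle=\cE(g).
\]
The earlier proofs now apply with $u_n=g_t=g$ and with $\eta$ in place of
$\Phi'(t)$, and no time average is needed.
\end{proof}

The inequality $\cE(g)\leq\eta$ for stationary chains can also be deduced from
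the work of Donsker and Varadhan \cite{DV}. Here it takes the place of the
continuous-time embedding and the Radon-Nikodym computation used in \cite{BR}.

\appendix

\section{Proof of the Liapunov Estimate}\label{app:Liapunov}

The following estimate is known \cite[Lemma 5.6]{GLWY}, and \cite{BR} quotes it.
We include a proof, by the usual symmetrization argument, so that Theorem
\ref{thm:Liapunov} is self-contained.

\begin{lemma}\label{lem:Liapunov}
If $A$ is self-adjoint and $U$ is a Liapunov function for $(\phi,b)$, then
\begin{align}\label{eq:Liapunov}
\int\phi v^2d\mu^*\leq\cE(v)+b\|v\|^2\quad\text{for all }v\in D(A).
\end{align}
\end{lemma}

\begin{proof}
Put $q=v^2/U\in L^1(\mu^*)$. The law of $(X_0,X_h)$ under $P$ is symmetric, so
\begin{align}\label{eq:symmetrize}
\int q\,\cP_hU\,d\mu^*
=\frac12E\left[v(X_0)^2\frac{U(X_h)}{U(X_0)}+v(X_h)^2\frac{U(X_0)}{U(X_h)}\right]
\geq\langle v,\cP_hv\rangle.
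\end{align}
In discrete time this finishes the proof, because $\cP U/U\leq1+b-\phi$.

In continuous time, integration by parts shows that
\[
e^{-bh}U(X_h)+\int_0^he^{-br}(bU-AU)(X_r)\,dr,\qquad h\geq0,
\]
has a version that is a local martingale. It is nonnegative, since
$bU-AU\geq\phi U$. By Fatou's lemma, its conditional expectation given $\cF_0$ is
at most $U(X_0)$. Multiply by $q(X_0)$, take expectations, and use
\req{eq:symmetrize}. With $\psi_n=\min\{\phi U,n\}$, this gives
\[
\frac1h\int_0^he^{-br}\int q\,\cP_r\psi_n\,d\mu^*\,dr
\leq\frac{\|v\|^2-e^{-bh}\langle v,\cP_hv\rangle}{h}.
\]
As $r\downarrow0$, $\cP_r\psi_n\to\psi_n$ boundedly and in measure. Letting
$h\downarrow0$ therefore yields $\int q\psi_nd\mu^*\leq\cE(v)+b\|v\|^2$, and
\req{eq:Liapunov} follows by monotone convergence.
\end{proof}

\section{The $F$-Sobolev Case}\label{app:F}

Appendix B of \cite{BR} assumes $\int u^2F(u^2)d\mu^*\leq\cE(u)$ for unit vectors
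$u\in D(A)$. Its conclusion is \req{eq:master} with $\kappa(V)$ replaced by
$F(\mu^*[F^{-1}(V)])$, for possibly unbounded $f$. The conditions imposed there on
$F$ include those of the next lemma, so that result is Theorem \ref{thm:LSI} with
$\beta=1/a$.

\begin{lemma}
Let $F:(0,\infty)\to\mathbb{R}$ be strictly increasing and concave, with $F(1)=0$
and $F(xy)\leq F(x)+F(y)$ for all $x,y>0$. Then $F=a\log$ for some $a>0$.
\end{lemma}

\begin{proof}
By concavity there is an $a$ with $F(x)\leq a(x-1)$ for all $x$, and
$a\geq F(2)>0$. Hence $F(x)\leq nF(x^{1/n})\leq na(x^{1/n}-1)\to a\log x$. Applying
this bound to $1/x$ gives $F(x)\geq-F(1/x)\geq a\log x$.
\end{proof}

\end{document}
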